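# Optimal convex domains for principal eigenvalue and torsional rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the convex sets of given measure which maximise $\lambda(\Omega)T^q(\Omega)$ for $q>1$, or minimise it for $q<1$. In every dimension we find the exact asymptotics of their inradius-to-diameter ratio as $q\to1$, together with their limit profile. In the plane we prove that the minimisers are polygons in the whole range $1/2<q<1$, and that for $q$ close to $1$ the minimiser is unique and is an isosceles triangle.

## 1. Introduction

This paper concerns the shape of the bounded open convex sets $\Omega\subset\mathbb R^d$, $d\ge2$, which optimise the scale invariant functional
$$F_q(\Omega)=\frac{\lambda(\Omega)T^q(\Omega)}{|\Omega|^\sigma},\qquad \sigma=q+\frac{2(q-1)}d,\qquad q>0.$$
Here $\lambda$ is the first Dirichlet eigenvalue, with positive eigenfunction $u$ normalised in $L^2$. The torsional rigidity is $T=\int_\Omega w$, where $w\in H^1_0(\Omega)$ solves $-\Delta w=1$. We write $r(\Omega)$ for the inradius, put $n=d-1$, and denote by $\omega_n$ the measure of the unit ball of $\mathbb R^n$.

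Van den Berg, Buttazzo and Pratelli [3, Theorems 4.3 and 4.4] proved that a convex maximiser exists for $q>1$ and a convex minimiser for $q<1$. We denote any such optimiser by $\Omega_q$. They also gave lower bounds for $r(\Omega_q)/\operatorname{diam}(\Omega_q)$, which decay like $e^{-C/|q-1|}$ as $q\to1$. For $q\le2/(d+2)$ the minimiser is a ball, by the Kohler-Jobin inequality [12].

For $q=1$ there is no optimiser. Indeed, the sharp bounds conjectured in [3] are now known to hold strictly in every dimension $d\ge2$:
$$\frac{\pi^2}{12}\,c_d<F_1(\Omega)<\frac{\pi^2}{12},\qquad c_d=\frac6{(d+1)(d+2)}.\tag{1.1}$$
The planar case is due to Deng [5]. The general case is Theorem 1.1 of Zhang and Zhou [19], who credit the upper bound also to Colbrook. Amato, Della Pietra, Gavitone and Sannipoli [1] obtained the lower bound independently, with a remainder of optimal order. Their remainder implies the exponent $3/2$ in Theorem 1.2 below, but neither the constant nor the round limit profile. Local optimality of the ball is studied in [2], and the planar convex Blaschke–Santaló diagram in [15].

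After a similarity, we may assume that the minimal width of $\Omega$ is $1$, that
$$\Omega=\{(x,y):x\in A,\ h_-(x)<y<h_+(x)\},\qquad A\subset\mathbb R^n,\quad 0\le h_-<h_+\le1,\tag{1.2}$$
and that $\{0\}\times[0,1]\subset\overline\Omega$. We then say that $\Omega$ is in *normal position*. We call $h=h_+-h_-$ its thickness, and define $R$ by $|A|=\omega_nR^n$.

Two constants enter our results. The first is the lowest eigenvalue $\mu_n$ of $-\Delta+|x|$ in $L^2(\mathbb R^n)$. In particular $-\mu_1=-1.0187\ldots$ is the first zero of the derivative of the Airy function.

For the second, call *cap* a convex set $\omega=\{(s,y):s>0,\ k_-(s)<y<k_+(s)\}$ with $0\le k_-<k_+\le1$, such that $k=k_+-k_-$ tends to $1$ at infinity. Put
$$\gamma=\inf\bigg\{\int_0^\infty(k-k^3)\,ds+12\int_\omega\Big[z_s^2+\Big(z_y+y-\frac{k_++k_-}2\Big)^2\Big]\bigg\},\tag{1.3}$$
the infimum being over all caps $\omega$ and all $z\in H^1_{\rm loc}(\mathbb R^2)$ vanishing outside $\omega$. We shall see that $0.282<\gamma<0.316$.

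**Theorem 1.1.** *For all $q>1$ the ratio $r(\Omega_q)/\operatorname{diam}(\Omega_q)$ lies between two positive multiples of $\min\{1,q-1\}$ depending only on $d$. As $q\downarrow1$,*
$$\frac{r(\Omega_q)}{\operatorname{diam}(\Omega_q)}\sim\frac{q-1}{2d\gamma}.$$
*Moreover $\Omega_q$ is asymptotically a flat circular cylinder: in normal position, $|\Omega_q|\sim|A|$ and translates of $A/R$ converge to the unit ball.*

**Theorem 1.2.** *For all $0<q<1$ the ratio $r(\Omega_q)/\operatorname{diam}(\Omega_q)$ lies between two positive multiples of $(1-q)^{3/2}$ depending only on $d$. As $q\uparrow1$,*
$$\frac{r(\Omega_q)}{\operatorname{diam}(\Omega_q)}\sim\frac\pi8\Big(\frac{3(d-1)(1-q)}{d\,\mu_{d-1}}\Big)^{3/2}.$$
*Moreover the thickness is asymptotically that of a right circular cone: in normal position, $A/R$ converges to the unit ball centred at $0$, and $h(R\xi)\to1-|\xi|$ in that ball.*

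**Theorem 1.3.** *Let $d=2$.*

*(i) If $1/2<q<1$, then every minimiser of $F_q$ among convex sets is a polygon.*

*(ii) There is $q_0<1$ such that for $q_0<q<1$ the minimiser is unique up to similarities and is an isosceles triangle. Its base angles are asymptotic to $\frac\pi2\big(\frac{3(1-q)}{2\mu_1}\big)^{3/2}$ as $q\uparrow1$.*

The range in (i) is optimal, since the disc is the minimiser for $q\le1/2$ and there is no minimiser for $q\ge1$.

The closest earlier result to (i) is that of Lamboley, Novruzi and Pierre [14], who obtain polygons when maximising either the Dirichlet energy or the eigenvalue. From [13, 14] we take the strategy of testing second order conditions on localised perturbations which preserve convexity. The new difficulty is that the second variations of $\lambda$ and $T$ have the same order and opposite signs. We write both as weighted Dirichlet integrals, and compare the weights by means of the first order condition.

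## 2. Preliminaries

Let $\Omega$ be in normal position. Let $\rho\le R$ be the inradius of $A$, let $d_A$ be the distance from $\partial A$, and let $|\partial A|$ be the perimeter of $A$, equal to $2$ if $n=1$. Recall that
$$|A|\le\rho|\partial A|\le n|A|,\qquad |A|/d\le|\Omega|\le|A|,\qquad r(\Omega)\ge c(d)>0.$$
Thus $\pi^2\le\lambda\le C$. Setting $S=T/|\Omega|^{1+2/d}$ and using (1.1), we have
$$F_q=F_1S^{q-1},\qquad c\le SR^{2n/d}\le C.\tag{2.1}$$
By concavity $h(tx)\ge1-t+th(x)$ for $0<t<1$. Hence $tA\times(t,1-t)\subset\Omega$ for $t<1/2$, and so
$$\rho\to\infty\quad\Longrightarrow\quad\lambda\to\pi^2,\quad r(\Omega)\to1/2.\tag{2.2}$$
By the Brunn–Minkowski inequality, the function
$$s(t)=\big(|\{h>1-t\}|/|A|\big)^{1/n},\qquad0<t\le1,\tag{2.3}$$
is concave. It satisfies $s(t)\ge t$ and $s(1)=1$.

For any convex set of the form (1.2), put $v=\frac12(h_+-y)(y-h_-)$. Since $T=\max_z\int(2z-|\nabla z|^2)$, completing the square on each vertical segment gives
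$$\int_Ah^3-12T=12\min_{z\in H^1_0(\Omega)}\int_\Omega\big[|\nabla_xz|^2+(z_y-v_y)^2\big],\tag{2.4}$$
and the minimum is attained at $w$. Choosing $z=\min\{1,d_A\}v$ and using $|\nabla h_\pm|\le1/d_A$, we get
$$0\le\int_Ah^3-12T\le C\int_A\min\{1,d_A^{-2}\}\le C|\partial A|.\tag{2.5}$$
A segment of length $h$ has torsional rigidity $h^3/12$. Therefore, if $z$ vanishes at the ends of a vertical section,
$$12\int(z_y-v_y)^2dy\ge h^{-3}\Big(h^3-12\int z\,dy\Big)^2.\tag{2.6}$$

**Lemma 2.1.** *We have $\dfrac\pi{18}+\dfrac{\sqrt3}{16}\le\gamma\le\dfrac{93\zeta(5)}{\pi^5}$.*

*Proof.* The upper bound is the value for the half-strip, by separation of variables.

For the lower bound, take a pair $(\omega,z)$ of finite energy and put $J(s)=12\int z\,dy$. Then $J(0)=0$, and by (2.6) $J\to1$ along a sequence. By (2.6) and the Cauchy–Schwarz inequality, the integrand of (1.3) with respect to $s$ is at least
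$$kf+\frac{J'^2}{12k}\ge|J'|\sqrt{f/3},\qquad f=1-\frac{2J}k+\frac{J^2}{k^4}\ge0.$$
Minimising over $0<k\le1$ gives $f\ge1-\frac34(2J)^{2/3}$ for $0\le J\le\frac12$, and $f\ge(1-J)^2$ for $\frac12\le J\le1$. It remains to integrate over $J\in[0,1]$. ∎

We shall use the following known facts about a bounded convex set $\Omega$.

**(a)** We have $u,w\in H^2(\Omega)\cap W^{1,\infty}(\Omega)$, and Hadamard's formulas hold for Lipschitz deformations [9]. The function $\sqrt w$ is concave [11], and $|\nabla w|^2\le2\max w$ [18]. In normal position $w\le1/8$, so $|\nabla w|\le1/2$.

**(b)** Let $P\in\overline\Omega$. If $z$ vanishes on $\partial\Omega$ and $|\Delta z|\le M$ in $\Omega\cap B_{2r}(P)$, then half-space barriers and interior estimates give
$$\sup_{\Omega\cap B_r(P)}|\nabla z|\le C(d)\Big(r^{-1}\sup_{\Omega\cap B_{2r}(P)}|z|+rM\Big).$$
Suppose $\Omega$ lies in a dihedral angle of opening less than $\pi$, with polar coordinates $(\varrho,\theta)$ around the edge. The barrier $\varrho^{1+\alpha}\cos((1+2\alpha)\theta)$, with $\alpha>0$ small, then gives
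$$w\le C\varrho^{1+\alpha},\qquad|\nabla w|\le C\varrho^\alpha.\tag{2.7}$$

**(c)** The boundary Harnack inequality with right-hand side [17, Theorem 1.2] provides $\varepsilon_0(d)>0$ with the following property. Suppose that $\Omega\cap B_1$ is the region below a graph through $0$ with Lipschitz constant at most $\varepsilon_0$. Let $z_1,z_2>0$ vanish on the graph, with $|\Delta z_i|\le\varepsilon_0$, and with $z_1\le1\le z_2$ at $(0,-1/2)$. Then $z_1/z_2$ is Hölder continuous on $\overline\Omega\cap B_{1/2}$ and is bounded there by $C(d)$.

**(d)** By [1, Theorem 1.2], $F_1-\frac{\pi^2}{12}c_d\ge c(d)\alpha_2^{2/3}$. Here $\alpha_2$ is the minimal width divided by the least diameter of a two-dimensional projection. In normal position $\alpha_2\ge c/\rho$, so
$$F_1(\Omega)\ge\frac{\pi^2}{12}c_d+c\rho^{-2/3}.\tag{2.8}$$

## 3. Thin domains

We first determine the sharp second term in both inequalities (1.1). Put
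$$Y^+=\log\frac{\pi^2}{12F_1},\qquad Y^-=\log\frac{12F_1}{\pi^2c_d}.$$
We omit the index of a sequence of sets, and pass to subsequences when convenient.

**Proposition 3.1.** *Consider a sequence of sets in normal position with $R\to\infty$ and $RY^+$ bounded. Then $R/\rho$ is bounded, $|\Omega|\sim|A|$, and*
$$\liminf RY^+\ge n\gamma.$$
*If $RY^+\to n\gamma$, then translates of $A/R$ converge to the unit ball.*

*Conversely, for each $\varepsilon>0$ there are convex sets, indexed by $R\to\infty$, with $|\Omega|\sim12T\sim\omega_nR^n$ and $\limsup RY^+\le n\gamma+\varepsilon$.*

*Proof.* *Step I. One has $\rho\to\infty$.* Choose coordinates along the axes of the John ellipsoid of $\Omega$. The smallest semi-axis is comparable to $1$. We may assume that exactly $m\ge1$ semi-axes stay bounded while the others diverge. If $m=1$, then $\Omega$ contains an $n$-dimensional disc of diverging radius. This disc lies in the unit slab of (1.2), so $\rho\to\infty$.

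Suppose $m\ge2$, and divide each of the $d-m$ long coordinates by the corresponding semi-axis. The resulting sets converge to an open convex set $K$, with $m$-dimensional sections $K^\xi$. Discarding the long derivatives in the variational formula for $T$ gives
$$\limsup\frac T{|\Omega|}\le\frac1{|K|}\int T(K^\xi)\,d\xi.$$
Comparison with long inscribed cylinders gives $\limsup\lambda\le\lambda(K^\xi)$ for each non-empty section. By (1.1) in dimension $m$,
$$\limsup F_1(\Omega)\le\frac1{|K|}\int F_1(K^\xi)|K^\xi|\,d\xi<\frac{\pi^2}{12},$$
where the middle term means $F_1(K)$ if $m=d$. This contradicts $Y^+\to0$.

*Step II. The torsion deficit.* Put $\delta=1-12T/|\Omega|$, so that $F_1=\lambda(1-\delta)/12$. By (2.2), $\delta\to0$. By (2.4),
$$\delta|\Omega|=\int_Ae,\qquad e(x)=h-h^3+12\int\big[|\nabla_xw|^2+(w_y-v_y)^2\big]dy.$$
We claim that
$$\frac1{|A|}\int_A(1-h)+\frac1\rho\le C\delta.\tag{3.1}$$
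By (2.3), $s(1)-s(\frac23)\le s(\frac23)-s(\frac13)$ and $s(\frac13)\ge\frac13$. Hence $|\{h\le\frac13\}|\le3^{n-1}|\{\frac13<h\le\frac23\}|$, and so $\int(1-h)\le C\int h(1-h)\le C\int e$.

Where $h\ge\frac12$ and $d_A\le\frac1{48}$, fact (a) gives $12\int w\,dy\le h^3/2$, and (2.6) gives $e\ge\frac1{32}$. Thus $e+1-h\ge\frac1{32}$ on $\{d_A\le\frac1{48}\}$. This set has measure at least $|A|/(48\rho)$, because $t\mapsto|\{d_A\le t\}|$ is concave. This proves (3.1).

*Step III. The eigenvalue is negligible.* By (3.1) there is $\eta\le C\delta$ such that the convex set $A'=\{h>1-\eta\}$ has measure at least $|A|/2$. Its inradius is then at least $\rho/(2n)$. For $0<t<1$, $\Omega$ contains $tA'\times(t\eta,1-t\eta)$, so
$$\lambda\le\pi^2+Ct\delta+C\delta^2/t^2.$$
Taking $t=\delta^{1/3}$ gives $\lambda=\pi^2+O(\delta^{4/3})$, and therefore $Y^+\sim\delta$.

Now (3.1) shows that $|\Omega|\sim|A|$ and that $R/\rho$ is bounded. After a translation we may assume that $A/R$ converges to an open convex set $A_0\ni0$ with $|A_0|=\omega_n$.

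*Step IV. The boundary layer.* Let $\varrho$ and $\varrho_0$ be the radial functions of $A$ and $A_0$. Fix $\varepsilon>0$ and put $e_\varepsilon=e+\varepsilon(1-h)$. By (3.1),
$$(1+C\varepsilon)\frac{\delta|\Omega|}{R^{n-1}}\ge\int_{\mathbb S^{n-1}}\int_0^{\varrho(\theta)}e_\varepsilon\big((\varrho(\theta)-t)\theta\big)\Big(\frac{\varrho(\theta)-t}R\Big)^{n-1}dt\,d\theta.$$
For almost every $\theta$, the set $A_0$ has a unique outer normal $\nu$ at $\varrho_0(\theta)\theta$. Fix such a $\theta$, and a subsequence realising the lower limit of the inner integral.

The sets $A-\varrho(\theta)\theta$ converge locally to the half-space $\{x\cdot\nu<0\}$. Along a further subsequence, the translates of $h_+$ and $h_-$ converge to bounded functions $k_+$ and $k_-$. These are respectively concave and convex, so they depend only on $s=-x\cdot\nu$.

If $k_+-k_-$ does not tend to $1$, the inner integral diverges because of the term $\varepsilon(1-h)$. Otherwise $k_\pm$ define a cap $\omega$. The translates of $w$ then converge locally uniformly, and in $C^1$ in the interior, to a bounded torsion function of $\omega\times\mathbb R^{n-1}$. This function is unique by the Phragmén–Lindelöf principle in a slab, so it depends only on $(s,y)$.

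By Fatou's lemma, the lower limit of the inner integral is at least $\gamma\varrho_0^{n-1}/(\theta\cdot\nu)$. The integral of this over $\theta$ is $\gamma|\partial A_0|$. Applying Fatou's lemma again and letting $\varepsilon\to0$, we obtain
$$\liminf R\delta\ge\gamma|\partial A_0|/\omega_n\ge n\gamma.$$
The last inequality is the isoperimetric one, and is strict unless $A_0$ is a ball.

*Step V. Sharpness.* Let $(\omega,z)$ have finite energy $\gamma'$ in (1.3). The set $\Omega=\{(x,y):(R-|x|,y)\in\omega\}$ is convex, with $\lambda\ge\pi^2$ and $|\Omega|\sim\omega_nR^n$. Using $z(R-|x|,y)$ in (2.4) gives $0\le|\Omega|-12T\le n\omega_nR^{n-1}\gamma'$. Hence $\limsup RY^+\le n\gamma'$. ∎

Let $E=(2\pi^2)^{2/3}\mu_n$ be the lowest eigenvalue of $-\Delta+2\pi^2|\xi|$ in $L^2(\mathbb R^n)$. Its normalised positive eigenfunction $\Phi$ is radial, with negative radial derivative away from $0$. Extending $u$ by zero, put
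$$\varphi(\xi)=R^{n/6}\,\|u(R^{1/3}\xi,\cdot)\|_{L^2(0,1)}.$$

**Proposition 3.2.** *Consider a sequence of sets in normal position with $R\to\infty$ and $R^{2/3}Y^-$ bounded. Then $R/\rho$ is bounded, $|\Omega|\sim|A|/d$, $\lambda=\pi^2+O(R^{-2/3})$, and*
$$\liminf R^{2/3}Y^-\ge E/\pi^2.$$
*If $R^{2/3}Y^-\to E/\pi^2$, then $A/R\to B_1(0)$, $h(R\xi)\to1-|\xi|$, and $\varphi\to\Phi$ strongly in $L^2$ and weakly in $H^1$. The limit $E/\pi^2$ is achieved by the cones $\{0<y<1-|x|/R\}$.*

*Proof.* The ratio $R/\rho$ is bounded by (2.8). Define $\kappa$ by $\int h^3=c_d(1+\kappa)\int h$. By [3, Proposition 5.2], or by (3.3) below, $\kappa\ge0$. From (2.5),
$$e^{Y^-}\ge\frac\lambda{\pi^2}\big(1+\kappa-O(1/R)\big).\tag{3.2}$$
So both $\kappa$ and $\lambda-\pi^2$ are $O(R^{-2/3})$.

*Step I. A remainder in the inequality $\kappa\ge0$.* With $s$ as in (2.3), let $b(t)=s(t)-ts'(t)$, using right derivatives. This function is non-decreasing, with values in $[0,1]$. The function
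$$K(t)=\int_0^t\big(3(1-a)^2-c_d\big)a^n\,da$$
is positive on $(0,1)$ and vanishes at $1$. Integration by parts gives $n\int_0^1Kt^{-2}dt=2c_d/d$, and
$$c_d\kappa\int_0^1s^n\,dt=\int_0^1K'\Big(\frac st\Big)^ndt=n\int_0^1K\Big(\frac st\Big)^{n-1}\frac b{t^2}\,dt\ge n\,b(\theta)\int_\theta^1\frac K{t^2}\,dt\tag{3.3}$$
for every $\theta\in(0,1)$.

Hence $b\to0$ pointwise. Since $(s/t)'=-b/t^2$, it follows that $s(t)\to t$ and $s'(t)\to1$. In particular $|\Omega|/|A|=\int s^n\to1/d$. Let $\theta\to0$ sufficiently slowly along the sequence, and put $\beta=R^{2/3}b(\theta)$. By (3.3), and since $s$ lies below its tangent at $\theta$,
$$2\beta\le R^{2/3}\kappa+o(1),\qquad s(t)\le R^{-2/3}\beta+(1+o(1))t.\tag{3.4}$$
We may assume that $\beta\to\beta_0$ and $A/R\to A_0$.

*Step II. The lower bound.* Let $V(\xi)=R^{2/3}(1-h(R^{1/3}\xi))$, with $V=+\infty$ outside $R^{-1/3}A$. The Poincaré inequality on vertical sections and $h^{-2}\ge1+2(1-h)$ give
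$$R^{2/3}(\lambda-\pi^2)\ge\int\big(|\nabla\varphi|^2+2\pi^2V\varphi^2\big).$$
Fix $t>0$. The convex set $U_t=\{V<t\}$ contains $tA/R$, and by (3.4) its measure is at most $\omega_n(\beta_0+t)^n+o(1)$. So $U_t$ stays bounded. Since $\int_{U_t^c}\varphi^2\le C/t$, we may assume that $\varphi\to\varphi_0$ strongly in $L^2$ and weakly in $H^1$.

Let $\varphi_0^*$ be the symmetric decreasing rearrangement of $\varphi_0$. Then
$$\liminf\int_{U_t^c}\varphi^2\ge\int_{|\xi|>\beta_0+t}(\varphi_0^*)^2.\tag{3.5}$$
We integrate in $t$, and use (3.2), (3.4) and the Pólya–Szegő inequality. This yields
$$\pi^2\liminf R^{2/3}Y^-\ge\int|\nabla\varphi_0|^2+2\pi^2\int\max\{|\xi|,\beta_0\}(\varphi_0^*)^2\ge E.$$

*Step III. Equality.* If $R^{2/3}Y^-\to E/\pi^2$, then $\varphi_0^*=\Phi$ and $\beta_0=0$, and the Pólya–Szegő inequality is an equality. Since $\nabla\Phi\neq0$ almost everywhere, the Brothers–Ziemer theorem [4] gives $\varphi_0=\Phi(\cdot-\xi_0)$ for some $\xi_0$.

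Since $\beta_0=0$, the sets $U_t$ converge to $tA_0$ in measure. Equality holds in (3.5) for almost every $t$, so $tA_0=B_t(\xi_0)$ for these $t$. Thus $\xi_0=0$ and $A_0=B_1(0)$. Concavity now gives $\liminf h(R\xi)\ge1-|\xi|$, and $|\Omega|\sim|A|/d$ forces convergence.

For the cones, (2.5) gives $F_1\le c_d\lambda/12$. The trial functions $\chi(R^{-1/3}x)h^{-1/2}\sin(\pi y/h)$, with $\chi\in C_c^\infty(\mathbb R^n)$, give $\limsup R^{2/3}(\lambda-\pi^2)\le E$. ∎

*Proof of Theorems 1.1 and 1.2.* Put $\tau=|q-1|$, and
$$(Y,p,a)=(Y^+,1,n\gamma)\ \text{ if }q>1,\qquad(Y,p,a)=(Y^-,2/3,E/\pi^2)\ \text{ if }q<1.$$
By (2.1), $\Omega_q$ minimises $Y-\tau\log S$. Since $S$ is bounded above and $\inf Y=0$, we have $Y(\Omega_q)\to0$ as $\tau\to0$. Hence $R\to\infty$, for otherwise a limit set would give equality in (1.1).

Put $X=\tau^{1/p}R$. Up to an additive constant depending only on $q$ and $d$, the quantity $Y/\tau-\log S$ equals
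$$G=(R^pY)X^{-p}+\frac{2n}d\log X-\log(SR^{2n/d}).$$
The last term is bounded by (2.1). By (2.2) and the two propositions, it tends to a fixed constant $G_0$ whenever $R\to\infty$ with $R^pY$ bounded. It has the same limit along the families which show sharpness. Using those families with $X$ fixed, we find
$$\limsup G(\Omega_q)\le G_0+\min_{X>0}\Big(aX^{-p}+\frac{2n}d\log X\Big).$$
On the other hand, $\liminf R^pY(\Omega_q)\ge a>0$. So $X$ stays in a compact subset of $(0,\infty)$, and $R^pY$ is bounded. Comparing the two estimates then gives
$$R^pY\to a,\qquad X^p\to\frac{pad}{2n}.$$
The equality cases of the propositions give the limit profiles. Together with (2.2) they also give $r/\operatorname{diam}\sim1/(4R)$, where
$$R\sim\frac{d\gamma}{2(q-1)}\quad(q\downarrow1),\qquad R\sim\frac2\pi\Big(\frac{d\mu_n}{3n(1-q)}\Big)^{3/2}\quad(q\uparrow1).\tag{3.6}$$

It remains to treat $\tau\ge\tau_0>0$. Comparison with a ball $B$ and (1.1) give $S(\Omega_q)\ge c_d^{1/\tau_0}S(B)$. By (2.1), $R$ is bounded, and hence so is $\operatorname{diam}/r$. ∎

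## 4. The boundary of the optimal domains

Let $\Omega$ be convex, let $(x,y)\in\mathbb R^n\times\mathbb R$ be any orthonormal coordinates, and let $\psi$ be Lipschitz. Put $\Omega^t=\{(x,y+t\psi(x,y)):(x,y)\in\Omega\}$. After pulling back to $\Omega$, the volume element is $1+t\psi_y$ and the Dirichlet integral is
$$\int|\nabla z|^2+t\,\mathcal B(z,z)+t^2\int\frac{z_y^2|\nabla\psi|^2}{1+t\psi_y},$$
where
$$\mathcal B(f,z)=\int\big[\psi_y(\nabla_xf\cdot\nabla_xz-f_yz_y)-\nabla_x\psi\cdot(z_y\nabla_xf+f_y\nabla_xz)\big].$$
Thus $\lambda$ and $T$ are analytic in $t$. Write
$$\lambda(\Omega^t)=\lambda+tL_1+t^2L_2+\cdots,\qquad T(\Omega^t)=T+tT_1+t^2T_2+\cdots,\qquad|\Omega^t|=|\Omega|+tV_1.$$
Here $V_1=\int\psi_y$, and by (a)
$$\begin{aligned}T_1&=2\int\psi_yw-\mathcal B(w,w)=\int_{\partial\Omega}|\nabla w|^2\psi\nu_y,\\-L_1&=\lambda\int\psi_yu^2-\mathcal B(u,u)=\int_{\partial\Omega}|\nabla u|^2\psi\nu_y.\end{aligned}\tag{4.1}$$

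For $z\in H^1_0(\Omega)$ define
$$\begin{aligned}\mathcal L_w(z)&=\mathcal B(w,z)-\int\psi_yz,&Q_w(z)&=\int\big(w_y^2|\nabla\psi|^2+|\nabla z|^2\big)+2\mathcal L_w(z),\\\mathcal L_u(z)&=\mathcal B(u,z)-\lambda\int\psi_yuz,&Q_u(z)&=\int\big(u_y^2|\nabla\psi|^2+|\nabla z|^2-\lambda z^2\big)+2\mathcal L_u(z).\end{aligned}$$
Inserting $w+tz$ and $u+tz$ in the variational principles gives
$$-T_2=\min Q_w,\qquad L_2\le Q_u(z)-L_1\int(\psi_yu^2+2uz)\quad\text{for every }z.\tag{4.2}$$
For $f=u$ or $f=w$, an integration by parts shows that
$$\mathcal L_f(z)=\int(z\nabla f_y-f_y\nabla z)\cdot\nabla\psi.\tag{4.3}$$
Since $\Delta w_y=0$ and $-\Delta u_y=\lambda u_y$, Jacobi's classical substitution $z=f_y\zeta$ yields
$$Q_f(f_y\zeta)=\int f_y^2\,|\nabla(\psi-\zeta)|^2,\qquad\zeta\in C_c^\infty(\Omega).\tag{4.4}$$

Suppose now that $\Omega$ minimises $F_q$, and that $\Omega^t$ is convex for all small $|t|$. Expanding $\log F_q$, and discarding two non-positive terms at second order, we obtain
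$$\int_{\partial\Omega}g\,\psi\nu_y=0,\qquad\text{where}\quad g=\frac{q|\nabla w|^2}T-\frac{|\nabla u|^2}\lambda-\frac\sigma{|\Omega|},\tag{4.5}$$
and
$$\frac{L_2}\lambda+\frac{qT_2}T+\frac{\sigma V_1^2}{2|\Omega|^2}\ge0.\tag{4.6}$$

**Proposition 4.1.** *Let $2/(d+2)<q<1$, let $\Omega$ be a convex minimiser, and let $P\in\partial\Omega$. There are $\varepsilon>0$ and coordinates centred at $P$, in which $\Omega$ is locally $\{y<f(x)\}$, with the following property. If $\phi\ge0$ is Lipschitz and supported in $\{|x|<\varepsilon\}$, and $f+t\phi$ is concave for all small $|t|$, then $\phi=0$.*

*In particular, the Gauss curvature vanishes on every open $C^2$ portion of $\partial\Omega$.*

*Proof.* Note that $\sigma>0$. Suppose $m=\int\phi>0$. Multiplying $\phi$ by a cut-off in $y$, we get $\psi\ge0$, supported in $B_{C\varepsilon}$ and equal to $\phi$ on the graph. Then $V_1=m$, and (4.5) and (4.6) apply. So it is impossible that $g<0$ near $P$.

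If $\Omega$ has two supporting hyperplanes at $P$, then $g<0$ near $P$ by (2.7). We may therefore assume that the supporting hyperplane is unique, and take it to be $\{y=0\}$. The Lipschitz constant of $f$ on $\{|x|<r\}$ then tends to $0$ with $r$. Put $\delta=f(x)-y$. Constants below may depend on $\Omega$ and $P$, but not on $\varepsilon$ or $\phi$.

*Step I. There is $\varkappa\ge0$ such that, on approaching $P$,*
$$-w_y\ge c\,\delta^{1/4},\qquad|\nabla u-\varkappa\nabla w|=o(|w_y|).\tag{4.7}$$
At all boundary points near $P$, the set $\Omega$ contains truncated circular cones of a fixed aperture, as close to $\pi$ as we wish. Comparison with their homogeneous harmonic functions gives $w\ge c\delta^{5/4}$. Since $u\le Cw$, fact (c) applies to $u$ and $w$ after rescaling a small ball. So $u/w$ has a limit $\varkappa$ at $P$.

Let $X=(x,y)\in\Omega$ be close to $P$. Put $\bar X=(x,f(x))$ and $X'=(x,f(x)-K\delta)$, with $K$ large. For $Z\in\Omega\cap B_{K\delta}(\bar X)$, the point $2X'-Z$ lies in $\Omega$. The concavity of $\sqrt w$ therefore gives $w(Z)\le4w(X')$. By (b),
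$$w(X)\le CK^{-1}w(X')+CK\delta^2.$$
Fix $K$ large. Since $\delta^2=o(w(X))$, we get $w(X')\ge4w(X)$ for $X$ near $P$. Using the concavity of $\sqrt w$ again, we find $-w_y(X)\ge c\,w(X)/\delta\ge c\delta^{1/4}$.

The same reflection argument gives $w\le4w(X)$ in $B_{\delta/2}(X)$. The interior gradient estimate in this ball gives
$$|\nabla(u-\varkappa w)(X)|\le o(w(X)/\delta)+C\delta=o(|w_y(X)|).$$
This proves (4.7).

*Step II. Comparison of the weights.* If $\varkappa^2/\lambda\ge q/T$, then (4.7) and the boundedness of $\nabla w$ give $g<0$ near $P$. So we may assume $\varkappa^2/\lambda<q/T$. Fix $r>0$ and $\theta<1$ such that
$$\frac{u_y^2}\lambda\le\theta\,\frac{q\,w_y^2}T,\qquad-w_y\ge c\delta^{1/4}\qquad\text{in }\Omega\cap B_r.\tag{4.8}$$
We take $\varepsilon$ so small that $\psi$ is supported in $B_{r/4}$.

*Step III. Localisation.* Let $\bar z$ minimise $Q_w$. By (4.3), the function $\psi w_y-\bar z$ is harmonic, and its boundary values are bounded in modulus by $C\psi$. The Poisson kernel of a convex set is at most $C|X-Z|^{1-d}$, by comparison with a half-space. Hence $|\bar z|\le Cm$ outside $B_{r/2}$.

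Let $\chi\in C_c^\infty(B_r)$ equal $1$ on $B_{r/2}$. Since $\bar z$ is harmonic outside $B_{r/4}$,
$$Q_w(\chi\bar z)-Q_w(\bar z)=\int|\nabla((1-\chi)\bar z)|^2=\int\bar z^2|\nabla\chi|^2\le Cm^2.$$
As $w_y\neq0$ in $\Omega\cap B_r$, we can approximate $\chi\bar z$ in $H_0^1$ by functions $w_y\zeta$ with $\zeta\in C_c^\infty(\Omega\cap B_r)$. For a suitable $\zeta$, setting $\tilde\psi=\psi-\zeta$, formulas (4.2) and (4.4) give
$$I:=\int w_y^2|\nabla\tilde\psi|^2\le-T_2+Cm^2.$$

*Step IV. Conclusion.* Take $z=u_y\zeta$ in (4.2). By (4.1), $|L_1|\le Cm$. Also
$$\Big|\int(\psi_yu^2+2uz)\Big|=\Big|\int u^2\tilde\psi_y\Big|\le CI^{1/2}.$$
Hence (4.4), (4.6) and (4.8) give
$$(1-\theta)\frac qTI\le CmI^{1/2}+Cm^2,$$
so that $I\le Cm^2$. On the other hand, since $\delta^{-1/2}$ is integrable in $y$,
$$\phi(x)\le\int|\tilde\psi_y|\,dy\le C\Big(\int w_y^2\tilde\psi_y^2\,dy\Big)^{1/2}.$$
Thus $m^2\le C\varepsilon^nI\le C\varepsilon^nm^2$, which is false for small $\varepsilon$. ∎

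Maximisers, in contrast, have no corners.

**Proposition 4.2.** *For $q>1$ every convex maximiser has $C^1$ boundary.*

*Proof.* Suppose $\nu_1\ne\nu_2$ are outer unit normals at $P$. Put $C_\varepsilon=\{X\in\Omega:(P-X)\cdot(\nu_1+\nu_2)\le\varepsilon\}$, so that $|C_{2\varepsilon}|\le2^d|C_\varepsilon|$.

Let $\chi$ equal $1$ on $C_\varepsilon$ and $0$ outside $C_{2\varepsilon}$, with $|\nabla\chi|\le C/\varepsilon$. By (2.7), removing $C_\varepsilon$ lowers $T$ by at most $\int|\nabla(\chi w)|^2\le C\varepsilon^{2\alpha}|C_\varepsilon|$. It does not lower $\lambda$, and it lowers the measure by $|C_\varepsilon|$. So it increases $F_q$ for small $\varepsilon$, a contradiction. ∎

## 5. The case $d=2$

*Proof of Theorem 1.3 (i).* Suppose that extreme points of $\overline\Omega$ accumulate at $P$, and take $f$ and $\varepsilon$ from Proposition 4.1. The measure $-f''$ charges three disjoint compact subintervals of $(-\varepsilon,\varepsilon)$. Let $m_1,m_2,m_3$ be its restrictions to them, ordered from left to right and normalised to have mass one.

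Choose $\theta\in(0,1)$ so that $\theta m_1+(1-\theta)m_3$ and $m_2$ have the same barycentre. Then
$$\phi''=\theta m_1-m_2+(1-\theta)m_3$$
has a non-zero Lipschitz solution supported in $(-\varepsilon,\varepsilon)$. This function is successively convex, concave and convex, hence non-negative. Moreover $f+t\phi$ is concave for small $|t|$. This contradicts Proposition 4.1. ∎

*Proof of Theorem 1.3 (ii).* Let $q\uparrow1$, and put the polygon $\Omega=\Omega_q$ in normal position. Slide a vertex along one of its two sides, by a piecewise affine deformation. Then (4.5), applied in that direction, shows that
$$\int_\Gamma g\,\ell=0\qquad\text{for every side }\Gamma\text{ and every affine function }\ell.\tag{5.1}$$

*Step I. Asymptotics of $u$ and $w$.* By Section 3, the equality case of Proposition 3.2 holds, and
$$|\Omega|\sim R,\qquad T\sim R/24,\qquad1-q=O(R^{-2/3}).$$
By (2.4), (2.5) and Proposition 3.2,
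$$\int\big[w_x^2+(w_y-v_y)^2\big]\le C,\qquad\int u_x^2+\int(u_y^2-\pi^2u^2)\le CR^{-2/3}.\tag{5.2}$$
The function $u_y^2-\pi^2u^2$ has non-negative integral on each vertical section. Therefore, in the variable $\xi=R^{-1/3}x$,
$$\Big(\int(u_y^2+\lambda u^2)\,dy\Big)dx\longrightarrow2\pi^2\Phi^2d\xi\quad\text{in total variation.}\tag{5.3}$$
Local boundedness and (b) give
$$u(P)^2+|\nabla u(P)|^2\le C\int_{B_1(P)}u^2.\tag{5.4}$$
Since $n=1$, the convergence $\varphi\to\Phi$ is uniform. So $R^{1/6}u$ is uniformly bounded and uniformly Lipschitz.

By Fourier expansion, a bounded Dirichlet solution of $-\Delta U=\pi^2U$ in the strip $\mathbb R\times(0,1)$ is a multiple of $\sin\pi y$. Hence, whenever $x_1=o(R^{1/3})$,
$$R^{1/6}u(x_1+x,y)\to\sqrt2\,\Phi(0)\sin\pi y\qquad\text{in }C^2_{\rm loc}(\mathbb R\times(0,1)).\tag{5.5}$$

*Step II. There is $\eta>0$ such that, for $q$ near $1$, $g<0$ on the four arcs of $\partial\Omega$ where $|x|<\eta R^{1/3}$ or $|x|>(1-\eta)R$.* It suffices to consider sequences of boundary points $P$ whose abscissa satisfies $|x|/R\to1$ or $x=o(R^{1/3})$.

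In the first case $w\le h/4\to0$ on $B_1(P)$. So $\nabla w(P)\to0$ by (b), and $g(P)<0$.

In the second case the boundary near $P$ is a graph of slope $O(1/R)$. By (5.5), fact (c) applies to $w$ and $R^{1/6}u$ at a small fixed scale, and gives $w\le CR^{1/6}u$ near $P$. Thus $|\nabla w|^2/T\le CR^{-2/3}|\nabla u|^2$ at $P$, and again $g(P)<0$.

*Step III. There are at most four vertices.* Use (4.1) with $\psi=\chi\cdot(y-h_-)/h$. For $w$, let $\chi$ be a smooth function of $s=x/R$ with compact support in $(-1,1)$. For $u$, let it be a smooth compactly supported function of $\xi$. By (5.2), (5.3) and the identity $2v+v_y^2=h^2/4$, we obtain on the upper boundary the weak limits
$$\Big(\frac{q|\nabla w|^2}T-\frac\sigma{|\Omega|}\Big)dx\rightharpoonup\big(6(1-|s|)^2-1\big)ds,\qquad\frac{|\nabla u|^2}\lambda\,dx\rightharpoonup2\Phi^2d\xi.$$
No mass is lost in either limit, by the bound $|\nabla w|\le1/2$ and by (5.4) respectively.

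Consider a vertex with abscissa $x_1$, and suppose that $x_1/R\to s_1\in(-1,1)$. By reflection we may assume that it lies on the upper boundary and that $s_1\ge0$. Sum (5.1) over the upper sides to its right, integrating with respect to $dx$. The choice $\ell=(x-x_1)/R$ gives in the limit
$$0=\int_{s_1}^1\big(6(1-s)^2-1\big)(s-s_1)\,ds=\tfrac12(1-s_1)^4-\tfrac12(1-s_1)^2.$$
So $s_1=0$. The choice $\ell=1$ then gives
$$2\int_{R^{-1/3}x_1}^\infty\Phi^2\,d\xi\to1,$$
and so $x_1=o(R^{1/3})$.

All vertices therefore lie in the four arcs of Step II. By (5.1), none of these arcs contains a whole side. So each contains at most one vertex.

*Step IV. $\Omega$ is not a quadrilateral.* Suppose it is. Let $(x_1,y_1)$ be the upper middle vertex, and let
$$\ell=x-x_1+D(y-y_1)$$
vanish on the diagonal $\Sigma$ joining the two middle vertices. We bend $\Omega$ along $\Sigma$ by taking $\psi=|\ell|$. The sets $\Omega^t$ are convex quadrilaterals, and $\nabla\psi=(1,D)\operatorname{sgn}\ell$.

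The terms of $\mathcal L_w(z)$ containing $\psi_y$ are bounded by $C|D|R^{1/2}\|\nabla z\|_2$. The remaining term is, up to sign,
$$2\int\psi_xw_xz_y+\int\psi_x(w_yz_x-w_xz_y).$$
The first integral is at most $C\|\nabla z\|_2$, by (5.2). The second equals $\pm2\int_\Sigma z\,dw$, by Stokes' theorem. By the trace inequality on unit squares, it is at most $C(1+|D|)\|\nabla z\|_2$.

It follows from (4.2) and (5.2) that $-T_2\ge T-C(1+D^2R)$. Since $|V_1|\le|D||\Omega|$, condition (4.6) implies
$$L_2\ge\lambda-C(R^{-2/3}+D^2).\tag{5.6}$$
On the other hand, $|L_1|\le C(|D|+R^{-1/3})$ by (4.1) and (5.2). So (4.2) gives
$$L_2\le\lambda(1+D^2)+\int(|\nabla z|^2-\lambda z^2)+2\mathcal L_u(z)+C\big(|D|+R^{-1/3}\big)\Big(|D|+\Big|\int uz\Big|\Big).\tag{5.7}$$

Suppose first that $|D|\le R^{-1/4}$. We use a local correction at the bend, as in the theory of bent waveguides [8]. Fix $Z\in C_c^\infty(\mathbb R\times(0,1))$ with $\int_0^1Z(0,y)\cos\pi y\,dy<0$, and take $z=\alpha R^{-1/6}Z(x-x_1,y)$. By (4.3) and (5.5),
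$$R^{1/3}\mathcal L_u(z)\to2\sqrt2\,\pi\Phi(0)\,\alpha\int_0^1Z(0,y)\cos\pi y\,dy.$$
Moreover $\int|\nabla z|^2\le C\alpha^2R^{-1/3}$ and $\int uz=O(R^{-1/3})$. For a small fixed $\alpha>0$, (5.7) gives $L_2\le\lambda-cR^{-1/3}$. This contradicts (5.6).

Suppose next that $|D|>R^{-1/4}$, and take $z=R^{1/3}D\,u\tanh(R^{-1/3}x)$. The equation for $u$ gives $\int(|\nabla z|^2-\lambda z^2)\le D^2$. Since $\Phi$ is even, $\int uz=o(R^{1/3}|D|)$. The diagonal lies where $x=o(R^{1/3})$, so (5.2) and (5.3) give
$$\mathcal L_u(z)=-R^{1/3}D^2\Big(2\pi^2\int|\tanh\xi|\,\Phi^2d\xi+o(1)\Big).$$
Hence $L_2\le\lambda-cR^{1/3}D^2$, which again contradicts (5.6).

*Step V. Uniqueness and symmetry.* From now on $R=\frac2\pi\big(\frac{2\mu_1}{3(1-q)}\big)^{3/2}$, as in (3.6). For $\alpha=(\alpha_-,\alpha_+)$, let $\Delta_\alpha$ be the triangle with vertices $(-\alpha_-R,0)$, $(\alpha_+R,0)$ and $(0,1)$. The minimal width of a triangle is its shortest altitude. So the previous steps show that every minimiser is similar to some $\Delta_\alpha$, with $\alpha\to\mathbf 1=(1,1)$ as $q\uparrow1$.

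It suffices to prove that, for $q$ near $1$, the function $\log F_q(\Delta_\alpha)$ is strictly convex on a fixed disc about $\mathbf 1$. The minimiser is then unique, and symmetry forces $\alpha_-=\alpha_+$.

By [16] (see also [7]), the $j$-th Dirichlet eigenvalue of $\Delta_\alpha$ is $\pi^2+R^{-2/3}(\Lambda_j(\alpha)+o(1))$. Here $\Lambda_1<\Lambda_2<\cdots$ are the eigenvalues of
$$-\frac{d^2}{d\xi^2}+\frac{2\pi^2|\xi|}{\alpha_{\operatorname{sgn}\xi}}\qquad\text{on }\mathbb R.$$
We upgrade this to $C^2$ convergence in $\alpha$ for $j=1$.

Stretch separately the two halves $\Delta^\pm$ of $\Delta_{\mathbf 1}$. Then $\lambda(\Delta_\alpha)-\pi^2$ is the minimum over $H_0^1(\Delta_{\mathbf 1})$ of the quotient of the forms
$$\mathsf a_\alpha(z)=\sum_\pm\int_{\Delta^\pm}\big[\alpha_\pm^{-1}z_x^2+\alpha_\pm(z_y^2-\pi^2z^2)\big],\qquad\mathsf m_\alpha(z)=\sum_\pm\alpha_\pm\int_{\Delta^\pm}z^2.$$
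Each coefficient $\alpha_\pm$ or $\alpha_\pm^{-1}$ multiplies a non-negative form.

Use $\mathsf a_{\mathbf 1}$ as scalar product, and let $\mathsf A_\alpha$ and $\mathsf M_\alpha$ be the corresponding operators. Then $R^{-2/3}\mathsf A_\alpha^{-1}\mathsf M_\alpha$ is holomorphic and bounded in a fixed complex neighbourhood of $\mathbf 1$, uniformly in $R$. At $\alpha=\mathbf 1$ it is self-adjoint, and its two largest eigenvalues tend to $1/\Lambda_1(\mathbf 1)>1/\Lambda_2(\mathbf 1)$.

By analytic perturbation theory [10], $R^{2/3}(\lambda(\Delta_\alpha)-\pi^2)$ is therefore holomorphic and uniformly bounded in a fixed neighbourhood of $\mathbf 1$. By Vitali's theorem it converges to $\Lambda_1$ with all derivatives.

For the torsion, (2.4) becomes
$$\frac{R(\alpha_-+\alpha_+)}{48}-T(\Delta_\alpha)=\min_{z\in H^1_0(\Delta_{\mathbf 1})}\sum_\pm\int_{\Delta^\pm}\big[\alpha_\pm^{-1}(v_x+z_x)^2+\alpha_\pm z_y^2\big],$$
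where $v\in H^1_0(\Delta_{\mathbf 1})$ and $\int v_x^2\le C/R$. By the Lax–Milgram lemma, the right-hand side extends holomorphically to a fixed neighbourhood of $\mathbf 1$, and is $O(1/R)$ there.

Since $ER^{-2/3}/\pi^2=\frac32(1-q)$, the function $(1-q)^{-1}\log F_q(\Delta_\alpha)$ converges in $C^2$ near $\mathbf 1$, up to additive constants, to
$$G(\alpha)=\frac32\,\frac{\Lambda_1(\alpha)}E+\log(\alpha_-+\alpha_+).$$

It remains to compute the Hessian of $G$. We match Airy functions at $\xi=0$, as in [6]. This gives $\Lambda_1=(2\pi^2t)^{2/3}$, where $t$ is the solution near $t_0=\mu_1^{3/2}$ of
$$N(\alpha_-t)+N(\alpha_+t)=0,\qquad N(t)=t^{-1/3}\frac{\operatorname{Ai}'}{\operatorname{Ai}}(-t^{2/3}).$$
Airy's equation gives $N'=\frac23(1+N^2)-\frac N{3t}$. Since $N(t_0)=0$, we have $N'(t_0)=\frac23$ and $N''(t_0)=-\frac2{9t_0}$.

Write $\alpha_\pm=e^p(1\pm s)$. Then $t=e^{-p}t_0(1+s^2/6+O(s^4))$, and
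$$G=G(\mathbf 1)+\frac{p^2}3+\frac{s^2}6+O\big((|p|+|s|)^3\big).$$
So $G$ has a critical point at $\mathbf 1$ with positive definite Hessian, and the required strict convexity follows. The base angles of the minimiser are asymptotic to $1/R$. ∎

## 6. Further remarks and open questions

The planar results are collected in the following table.

| Range of $q$ | Optimal convex set | Order of $r/\operatorname{diam}$ |
|---|---|---|
| $0<q\le1/2$ | minimiser: the disc | $1$ |
| $1/2<q<1$ | minimiser: a polygon, and an isosceles triangle if $q>q_0$ | $(1-q)^{3/2}$ |
| $q=1$ | none | – |
| $q>1$ | maximiser: of class $C^1$ | $\min\{1,q-1\}$ |

**Problem 1.** We have not identified the optimal polygons for $1/2<q\le q_0$, and our $q_0$ is not explicit. As $q\downarrow1/2$ they converge to the minimiser of $F_{1/2}$, which is the disc, so their number of sides tends to infinity. Is every minimiser a regular polygon or an isosceles triangle?

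**Problem 2.** For $d\ge3$ and $2/(d+2)<q<1$, Proposition 4.1 excludes smooth boundary portions of positive Gauss curvature. We do not know whether the minimisers are polytopes.

**Problem 3.** Determine the optimal cap in (1.3), and decide whether $\gamma$ has a closed form.
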